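\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title[Pointwise large deviations for BPRE]{Pointwise large deviation estimates for the total population of a branching process in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Branching process, Random environment, Large deviations, First passage time, Local limit theorem, Perpetuity, Random walk in random environment}
\subjclass[2020]{60J80; 60F10; 60K37}

\begin{abstract}
We find the exact asymptotics of the probability that the total population of a branching process in random environment first exceeds a level $t$ in a prescribed generation $n\approx\log t/\rho$. In the subcritical case all attainable speeds $\rho$ are covered. Strongly subcritical processes undergo a phase transition, which we describe together with its critical window, and the same problem is solved for perpetuities with a regular density. We also prove a local form of the Kesten--Kozlov--Spitzer power law for the total progeny, and deduce the exact asymptotics of the annealed point probabilities of a transient random walk in random environment in the slowdown region.
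\end{abstract}

\maketitle

\section{Introduction}

Let $Q_0,Q_1,\ldots$ be independent copies of a random probability measure $Q$ on the non-negative integers. The branching process in random environment (BPRE) of Smith and Wilkinson \cite{SW} is defined by $Z_0=1$ and
$$
Z_{n+1}=\sum_{i=1}^{Z_n}\xi_i^n,
$$
where, given the environment, the $\xi_i^n$ are independent and $\xi_i^n$ has law $Q_n$. Write $A_n$ for the mean of $Q_n$, and $A$ for a copy of $A_0$ independent of everything else. The quenched mean of $Z_n$ is $\Pi_n=A_0\cdots A_{n-1}$. This paper is about the total population and its first passage time,
$$
W_n=Z_0+\dots+Z_n,\qquad T_t^W=\inf\{n\ge0: W_n>t\}.
$$

Large deviations of a single generation have been studied extensively. Logarithmic asymptotics are due to Bansaye and Berestycki \cite{BB} and to B\"oinghoff and Kersting \cite{BK}. Exact asymptotics were found by Kozlov \cite{K1,K2} for geometric offspring, and by Buraczewski and Dyszewski \cite{BD} and Shklyaev \cite{Sh} for general offspring. For point probabilities of $Z_n$ see Denisov \cite{De} and, in varying environment, Xia and Zhang \cite{XZ}.

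Less is known about the total population, although it is the quantity that encodes the hitting times of a random walk in random environment (RWRE). Suppose that $\E\log A<0$ and $\E A^\kappa=1$ for some $\kappa>0$. Kesten, Kozlov and Spitzer \cite{KKS} in the geometric case, and Afanasyev \cite{Af} in general, showed that
\begin{equation}\label{eq:KKS}
\P[W_\infty>t]\sim c\,t^{-\kappa}.
\end{equation}
Given that $T_t^W$ is finite, it is close to $\log t/\rho_0$, where $\rho_0=\E[A^\kappa\log A]$. The probability of an early passage, $\P[T_t^W\le\log t/\rho]$ with $\rho>\rho_0$, was found in \cite{BD} by approximating $W_n$ with the perpetuity $R_n=\Pi_0+\dots+\Pi_n$. Two questions were left open there: the pointwise asymptotics of $\P[T_t^W=n]$, and the late passages $\rho<\rho_0$. The second is delicate already for perpetuities. Buraczewski, Collamore, Damek and Zienkiewicz \cite{BCDZ} showed that the rate suggested by the random walk $\log\Pi_n$ can be wrong. The pointwise estimates of Buraczewski, Damek and Zienkiewicz \cite{BDZ} concern speeds at which this rate is right.

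\medskip

We first answer both questions. There is an explicit $\rho_*\ge0$ such that, for $\rho>\rho_*$ and $n=\lfloor\log t/\rho\rfloor$, the probability $\P[T_t^W=n]$ has the Bahadur--Rao form \cite{BR} (Theorem \ref{thm:1}). In the subcritical case $\rho_*=0$, unless the process is strongly subcritical. In that remaining case we prove, for $\rho<\rho_*$, that
$$
\P[T_t^W=n]\sim \cC_2\Big(n-\frac{\log t}{\rho_*}\Big)(\E A)^n\,t^{-\alpha_*},
$$
where $\alpha_*>1$ solves $\E A^{\alpha_*}=\E A$. We also describe the window around $\rho_*$ (Theorem \ref{thm:2}). For a perpetuity with a regular density the same formula holds without the linear factor (Theorem \ref{thm:perp}). Without a density the perpetuity may differ from $W$ even on the logarithmic scale.

Next we prove the local form of \eqref{eq:KKS},
$$
\P[W_\infty=t]\sim\kappa c\,t^{-\kappa-1},
$$
and its analogue for the process with immigration (Theorems \ref{thm:loc} and \ref{thm:imm}). No smoothness of the law of $A$ is needed, and $A$ may take finitely many values.

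As a consequence we obtain the annealed point probabilities of a transient RWRE $X$ in the slowdown region (Theorem \ref{thm:rwre}). For instance, if the walk has speed $v>0$ and $x/n\to u\in(0,v)$ with $n-x$ even, then
$$
\P[X_n=x]\sim\cC_6\,\frac{1+(\kappa-1)u/v}{(1-u/v)^{\kappa+1}}\;n^{-\kappa}.
$$
The distribution function $\P[X_n<un]$ was estimated on the logarithmic scale by Dembo, Peres and Zeitouni \cite{DPZ}, and exactly by Buraczewski and Dyszewski \cite{BD2}.

\medskip

The proofs have two ingredients. The first is a smoothing lemma. A large tree of small height contains many subtrees of every intermediate size, and their fluctuations make the law of the total population smooth on all scales from $1$ to $t^{1-\eps}$. Thus the branching noise, which is an error term in \cite{BD}, is here the source of regularity. We use the Bernoulli part decomposition of McDonald \cite{McD}. Smoothing by subtrees at successive scales was used for Quicksort by Bollob\'as, Fill and Riordan \cite{BFR}.

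The second ingredient is a time-dependent version of the implicit renewal theory of Goldie \cite{Go}. On average over short intervals, $\P[T_t^W=n]$ satisfies a renewal equation with relative error $t^{-\delta}$. The smoothing lemma makes this equation pointwise, and it can then be solved with the classical local limit theorem.

\medskip

Section \ref{sec:res} contains the statements, and Section \ref{sec:aux} develops the two tools. First passage times are treated in Section \ref{sec:T}, the total progeny in Section \ref{sec:W}, and the random walk in Section \ref{sec:X}. Constants in the statements are denoted by $\cC_i$. The letters $c$ and $\delta$ stand for positive constants whose values may vary.

\section{Main Results}\label{sec:res}

\subsection{Definitions and assumptions}
For $\alpha>0$ put
$$
\lambda(\alpha)=\E A^\alpha,\qquad \Lambda=\log\lambda,\qquad \rho(\alpha)=\Lambda'(\alpha),\qquad \sigma(\alpha)^2=\Lambda''(\alpha),
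$$
and let $\lambda(0)=1$ and $\rho_\infty=\sup_\alpha\rho(\alpha)$. Define
$$
\chi_n=\sum_{j\ge0}\min\{Q_n(j),Q_n(j+1)\}.
$$
The following hypotheses are in force throughout.
\begin{itemize}
\item[(H1)] $A>0$ a.s., $\P[A>1]>0$, and the law of $\log A$ is not carried by a set $a\mathbb Z+b$.
\item[(H2)] $\E Z_1^r<\infty$ for all $r>0$.
\item[(H3)] $\E(A_0/\chi_0)^r<\infty$ for all $r>0$.
\end{itemize}
These hypotheses are stronger than those of \cite{BD}. Condition (H3) is a quantitative aperiodicity assumption. For geometric or Poisson offspring, (H2) and (H3) just say that all positive moments of $A$ are finite.

Let $\lambda_*=\min_{0\le s\le1}\lambda(s)$, and let $\alpha_*$ be the largest $s\ge0$ with $\lambda(s)=\lambda_*$. There are three cases.
\begin{itemize}
\item If $\E\log A\ge0$, then $\alpha_*=0$.
\item If $\E\log A<0\le\E[A\log A]$, then $\alpha_*\in(0,1]$ and $\rho(\alpha_*)=0$.
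\item If $\E[A\log A]<0$ (the strongly subcritical case), then $\alpha_*>1$, $\lambda(\alpha_*)=\lambda(1)$ and $\rho(\alpha_*)>0$.
\end{itemize}
Put $\rho_*=\rho(\alpha_*+)$. In the subcritical case $\E\log A<0$, we denote by $\kappa$ the positive root of $\lambda(\kappa)=1$. Then $\kappa>\alpha_*$.

Finally, $\varphi$ and $\Phi$ are the standard normal density and distribution function, and $\Psi(y)=y\Phi(y)+\varphi(y)$. In the statements below $M>0$ is arbitrary and fixed.

\subsection{Large deviations of $T_t^W$}

\begin{thm}\label{thm:1}
For every $\alpha>\alpha_*$ the limit
$$
\cC_1(\alpha)=\lim_{n\to\infty}\lambda(\alpha)^{-n}\,\E[W_n^\alpha-W_{n-1}^\alpha]
$$
exists in $(0,\infty)$. As $n\to\infty$, uniformly in $t$ such that $|\log t-n\rho(\alpha)|\le M\sqrt n$,
\begin{equation}\label{eq:thm1}
\P[T_t^W=n]\sim\frac{\cC_1(\alpha)}{\alpha\sigma(\alpha)\sqrt n}\;\varphi\Big(\frac{\log t-n\rho(\alpha)}{\sigma(\alpha)\sqrt n}\Big)\lambda(\alpha)^n t^{-\alpha}.
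\end{equation}
\end{thm}

Subcriticality is not assumed here. For $\alpha=\kappa$ this is a local version of the central limit theorem for $T_t^W$ proved in \cite{BD}.

In the strongly subcritical case write
\begin{equation}\label{eq:y}
s_t=\sigma(\alpha_*)\rho_*^{-3/2}\sqrt{\log t},\qquad y=\frac{n-\log t/\rho_*}{s_t}.
\end{equation}

\begin{thm}\label{thm:2}
Assume $\E[A\log A]<0$. Then the limit
$$
\cC_2=\frac1{\alpha_*\rho_*}\lim_{\alpha\downarrow\alpha_*}\Big(1-\frac{\lambda(1)}{\lambda(\alpha)}\Big)^2\cC_1(\alpha)
$$
exists in $(0,\infty)$. As $t\to\infty$, uniformly in $n\le M\log t$ such that $y\ge-M$,
$$
\P[T_t^W=n]\sim\cC_2\,s_t\Psi(y)\,\lambda(1)^nt^{-\alpha_*}.
$$
\end{thm}

As $y\to\infty$ we have $s_t\Psi(y)\sim n-\log t/\rho_*$. The formula has the following interpretation. The population stays small for a while, grows at speed $\rho_*$, and collapses when its total is just below $t$. It then stays small again until generation $n$. The linear factor counts the ways to divide the idle time between the two quiet periods. The exponential rate is the one found for $Z_n$ in \cite{BK,K2}.

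For a subcritical process the two theorems cover every $\rho\in(0,\rho_\infty)$. They also give the tails.

\begin{cor}\label{cor:tail}
Assume $\E\log A<0$ and $0<\rho<\rho(\kappa)$, and let $n=\lfloor\log t/\rho\rfloor$. Define $\alpha$ by $\rho(\alpha)=\max\{\rho,\rho_*\}$. Then
$$
\P[n\le T_t^W<\infty]\sim\frac{\P[T_t^W=n]}{1-\lambda(\alpha)}\qquad\text{as }t\to\infty.
$$
\end{cor}

\subsection{Large deviations for perpetuities}
Let $B_0,B_1,\ldots$ be positive iid random variables, independent of the $A_k$, with all positive moments finite. Put $V_n=\sum_{k=0}^n\Pi_kB_k$ and $T_t^V=\inf\{n:V_n>t\}$. The choice $B_k=1$ gives $V_n=R_n$.

\begin{thm}\label{thm:perp}
Assume that $\log A$ has a H\"older continuous density. Then \eqref{eq:thm1} holds for $T_t^V$ and every $\alpha>\alpha_*$, with a constant $\cC_3(\alpha)\in(0,\infty)$ in place of $\cC_1(\alpha)$. If $\E[A\log A]<0$, there is $\cC_4\in(0,\infty)$ such that, uniformly in the range of Theorem \ref{thm:2},
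$$
\P[T_t^V=n]\sim\cC_4\,\Phi(y)\,\lambda(1)^nt^{-\alpha_*}.
$$
\end{thm}

The first assertion is a variant of the result of \cite{BDZ}. The second identifies the behaviour behind the counterexample in \cite{BCDZ}.

\begin{rem}
Some regularity is necessary here. Suppose that $A$ has atoms at $a<1$ and $b>1$, with $\P[A=a]>\E A$. Consider the environment consisting of $l$ values $b$ followed by $n-l$ values $a$, and let $t$ be the corresponding value of $R_{n-1}$. Then $\log t=l\log b+O(1)$ and
$$
\P[T_t^R=n]\ge\P[A=b]^l\,\P[A=a]^n,\qquad\text{whereas}\qquad \P[T_t^W=n]\le\P[Z_n>0]\le(\E A)^n.
$$
For small $l/n$ the first probability is exponentially larger. So Theorems \ref{thm:1} and \ref{thm:2} cannot be obtained by replacing $W_n$ with its quenched mean.
\end{rem}

\subsection{Local large deviations of the total progeny}

\begin{thm}\label{thm:loc}
Assume $\E\log A<0$. As $t\to\infty$ through the integers,
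$$
\P[W_\infty=t]\sim\frac{\cC_1(\kappa)}{\rho(\kappa)}\,t^{-\kappa-1}.
$$
\end{thm}

Now place a new ancestor in every generation $i\ge0$, and let $Y_i$ be the total size of its family, the ancestor included. The families are independent given the environment. The sequence $\{Y_i\}$ is stationary, and each $Y_i$ has the law of $W_\infty$. Put $S_n=Y_0+\dots+Y_{n-1}$ and $\bar\kappa=\min\{\kappa,2\}$. Let $b_n=n\E W_\infty$ if $\kappa>1$, and $b_n=0$ otherwise.

\begin{thm}\label{thm:imm}
Assume $\E\log A<0$. There is $\cC_5\in(0,\infty)$ such that, for every $\eta>0$,
$$
\P\big[S_n=\lceil b_n+t\rceil\big]\sim\cC_5\,n\,t^{-\kappa-1}\qquad\text{as }t\to\infty,
$$
uniformly in $t^\eta\le n\le t^{\bar\kappa-\eta}$.
\end{thm}

\subsection{Slowdown of the random walk in random environment}
Let $\{\omega_z\}_{z\in\mathbb Z}$ be iid with values in $(0,1)$. Given $\omega$, the walk $X$ starts from $0$ and steps from $z$ to $z+1$ with probability $\omega_z$, and to $z-1$ otherwise. Let $\tau_x$ be the hitting time of $x$, and let $\P$ be the annealed law.

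Assume that $A=(1-\omega_0)/\omega_0$ satisfies (H1), that all its positive moments are finite, and that $\E\log A<0$. If $\kappa>1$, let $\mu=(1+\E A)/(1-\E A)$ be the inverse of the speed. If $\kappa\le1$, let $\mu=0$.

\begin{thm}\label{thm:rwre}
Let $\cC_6=2^{\kappa+1}\cC_5/\kappa$ and $\eta>0$, and write $t=n-\mu x$. As $t\to\infty$, uniformly in $n$ and $x$ such that $n-x$ is even and $t^\eta\le x\le t^{\bar\kappa-\eta}$,
$$
\P[\tau_x=n]\sim\kappa\,\cC_6\,x\,t^{-\kappa-1},\qquad
\P[X_n=x]\sim\cC_6\Big(1+\frac{\kappa\mu x}{t}\Big)t^{-\kappa}.
$$
\end{thm}

Up to the arbitrarily small exponent $\eta$, this range extends from the origin to the window of the limit theorems of \cite{KKS}.

\section{Auxiliary results}\label{sec:aux}

Put $W_{-1}=R_{-1}=0$ and
$$
p_n(t)=\P[T_t^W=n]=\P[W_{n-1}\le t<W_n],\qquad w_\alpha(n,t)=\lambda(\alpha)^nt^{-\alpha}.
$$
We set $p_n=0$ for $n<0$. Let $\cF_k$ be the $\sigma$-field generated by $Q_0,\ldots,Q_{k-1}$ and by the reproduction in generations $0,\ldots,k-1$.

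Call $\alpha$ \emph{admissible} if $\alpha>\alpha_*$, or if $\alpha=\alpha_*$ and the process is strongly subcritical. If $\alpha>1$, let $\beta=1$. If $\alpha\le1$, fix $\beta$ with $\max\{\alpha_*,\alpha/2\}<\beta<\alpha$. Then $\lambda(\beta)\le\lambda(\alpha)$, with strict inequality if $\alpha>\alpha_*$. Put $\gamma=\min\{1,\alpha-\beta\}$.

A quantity is \emph{negligible} if it is $O(t^{-r})$ for every $r$. An event is negligible if its probability is. In Sections \ref{sec:aux} and \ref{sec:T} we write $a(n,t)\preceq b(n,t)$ if for all $\eps,K>0$ there is $c$ such that
$$
|a(n,t)|\le c\,t^\eps\, b(n,t)\qquad\text{whenever }t\ge1\text{ and }0\le n\le K\log t.
$$
Thus powers of $n$ may be dropped, and negligible terms are $\preceq t^{-1}w_\alpha(n,t)$.

Fix a smooth probability density $g_0$ supported in $[0,1]$. Given $1\le h\le t$, we average over $[t,t+h]$ by means of
\begin{equation}\label{eq:g}
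g(u)=h^{-1}g_0\big((u-t)/h\big),\qquad G(u)=\int_0^ug(s)\,ds.
\end{equation}

\subsection{Moments of $Z_n$ and $W_n$}
The Marcinkiewicz--Zygmund inequality, applied given $Q_k$, and (H2) give for every $r>0$
\begin{equation}\label{eq:MZ}
\E\big[|Z_{k+1}-A_kZ_k|^r\,\big|\,\cF_k\big]\le cZ_k^{r/2},\qquad \E[Z_{k+1}^r\mid\cF_k]\le cZ_k^r.
\end{equation}
We shall also use the bound $\P[Z_n>0]\le\E\min\{1,\Pi_n\}\le\lambda_*^n$.

\begin{lem}\label{lem:mom}
For admissible $\alpha$,
\begin{gather}
\E[Z_n^\beta W_n^{\alpha-\beta}]+\E[\Pi_n^\beta R_n^{\alpha-\beta}]\le c(n+1)^c\lambda(\alpha)^n,\label{eq:mixed}\\
c^{-1}\lambda(\alpha)^n\le\E[W_n^\alpha-W_{n-1}^\alpha]=\alpha\int_0^\infty u^{\alpha-1}p_n(u)\,du\le c(n+1)^c\lambda(\alpha)^n.\label{eq:mellin}
\end{gather}
\end{lem}

\begin{proof}
For $s\le1$, Jensen's inequality gives $\E Z_k^s\le\lambda(s)^k$. For $s>1$ put $s'=\max\{1,s/2\}$. As in \cite{BD}, \eqref{eq:MZ} yields
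$$
\|Z_{k+1}\|_s\le\lambda(s)^{1/s}\|Z_k\|_s+c(\E Z_k^{s'})^{1/s}.
$$
By convexity $\lambda(s')\le\max\{\lambda(1),\lambda(s)\}$. Induction on $\lceil\log_2s\rceil$ therefore gives $\E Z_k^s\le c(k+1)^c\max\{\lambda(1),\lambda(s)\}^k$. Hence $\E Z_k^\alpha\le c(k+1)^c\lambda(\alpha)^k$ for admissible $\alpha$.

By Jensen's inequality, $\E[Z_n^\beta Z_k^{\alpha-\beta}]\le\lambda(\beta)^{n-k}\E Z_k^\alpha$ for $k\le n$, and likewise for $\Pi$. Summing over $k$ proves \eqref{eq:mixed}. The upper bound in \eqref{eq:mellin} follows, because
$$
W_n^\alpha-W_{n-1}^\alpha\le cZ_nW_n^{\alpha-1}\le cZ_n^\beta W_n^{\alpha-\beta}.
$$

For $\alpha\ge1$ the lower bound follows from $W_n^\alpha-W_{n-1}^\alpha\ge Z_n^\alpha$ and Jensen's inequality. Let $\alpha<1$, and write $\E_m$ for the process started from $m$ individuals. By \eqref{eq:MZ},
$$
|\E_mZ_{k+1}^\alpha-\lambda(\alpha)\E_mZ_k^\alpha|\le c\E_mZ_k^\beta\le cm^\beta\lambda(\beta)^k.
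$$
So $m\E Z_n^\alpha\ge\E_mZ_n^\alpha\ge(m^\alpha-cm^\beta)\lambda(\alpha)^n$, and the bracket is positive for large $m$. With $a=(\alpha-\beta)/(1-\beta)$, H\"older's inequality gives
$$
\E Z_n^\alpha\le\E[Z_nW_n^{\alpha-1}]^a\,\E[Z_n^\beta W_n^{\alpha-\beta}]^{1-a}.
$$
The last expectation is at most $\sum_{k\le n}\lambda(\beta)^{n-k}\lambda(\alpha)^k\le c\lambda(\alpha)^n$. It remains to note that $W_n^\alpha-W_{n-1}^\alpha\ge\alpha Z_nW_n^{\alpha-1}$.
\end{proof}

\subsection{Smoothness of the total population}
Consider a population with at most one new ancestor in each generation, placed deterministically, and discard all individuals born after generation $N$. Let $S$ be the total number of individuals.

Let $\psi$ be a Schwartz function whose Fourier transform $\hat\psi$ is even, takes values in $[0,1]$, equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put $\psi_h(u)=h^{-1}\psi(u/h)$.

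\begin{lem}\label{lem:smooth}
Fix $\eps\in(0,1/12)$, and let $D=t^\eps$ and $h=t/D^{10}$. Call a family \emph{broad} if it has at least $t/D$ members and occupies at most $D$ generations. Uniformly in $N\le t^3$, in the positions of the ancestors and in integers $k\le t^3$,
$$
\big|\P[S=k]-\E\psi_h(k-S)\big|\le c\log t\cdot\P\big[|S-k|\le t/2,\ \text{no family is broad}\big]
$$
up to a negligible additive term.
\end{lem}

\begin{proof}
{\sc Step 1. Frequency bands.}
Let $h_i=2^{-i}h$, and choose $i_0$ with $2D\le h_{i_0}<4D$. On the integers,
$$
\1_{\{0\}}-\psi_h=\sum_{i=1}^{i_0}(\psi_{h_i}-\psi_{h_{i-1}})+(\1_{\{0\}}-\psi_{h_{i_0}}).
$$
There are $O(\log t)$ terms on the right. Fix one of them and call it $\Delta$. It has the form
$$
\Delta(u)=\frac1{2\pi}\int_I\hat\Delta(\vartheta)e^{-\mathrm i\vartheta u}\,d\vartheta,\qquad|\hat\Delta|\le1.
$$
For the $i$th term $I=\{1/(2h_i)\le|\vartheta|\le2/h_i\}$, and for the last term $I=\{1/h_{i_0}\le|\vartheta|\le\pi\}$. Moreover $|\Delta|\le1$, and $\Delta(u)$ is negligible for $|u|>t/2$.

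The \emph{size} of an individual is the number of its descendants, itself included. For the $i$th term, call an individual \emph{medium} if its size lies in $[h_i/(2D),h_i]$. For the last term, call it medium if its size is $1$. In both cases the size $m$ of a medium individual satisfies $1/(4D)\le|\vartheta|m\le\pi$ for $\vartheta\in I$. Hence $1-\cos\vartheta m\ge\delta D^{-2}$.

\medskip\noindent
{\sc Step 2. Medium individuals damp the band.}
Fix the environment. Let $m_j$ be the probability that an individual of generation $j$ is medium, and let $\phi_j$ be the characteristic function of its size.

The law $Q_j$ dominates $\chi_j$ times a mixture of uniform laws on pairs $\{l,l+1\}$. So for $|z|\le1$,
$$
\Big|\sum_lQ_j(l)z^l\Big|\le1-\chi_j+\chi_j\frac{|1+z|}2\le1-\frac{\chi_j}4(1-\operatorname{Re}z).
$$
Taking $z=\phi_{j+1}(\vartheta)$, we get $|\phi_j(\vartheta)|\le\exp(-\delta\chi_jm_{j+1}D^{-2})$ for $j<N$ and $\vartheta\in I$.

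Let $Z_j'$ be the number of individuals in generation $j$. Let $\nu$ be the first $j<N$ with $Z_j'\chi_jm_{j+1}\ge D^3$, and put $\nu=\infty$ if there is none. For a fixed environment, $\nu$ is a stopping time. Given the history up to $\nu=j$, the variable $S$ is the sum of $Z_j'$ independent sizes and of a term independent of them. Thus
$$
\big|\E[e^{\mathrm i\vartheta S};\,\nu<\infty]\big|\le e^{-\delta D}\qquad\text{for }\vartheta\in I.
$$
It follows that $\E[\Delta(k-S);\,\nu<\infty]$ is negligible.

\medskip\noindent
{\sc Step 3. Broad families contain many medium individuals.}
It remains to show that the event
$$
\{\nu=\infty,\ |S-k|\le t/2,\ \text{some family is broad}\}
$$
is negligible. On this event every generation has at most $2t^3$ members. By (H2), (H3) and a union bound, we may therefore assume that nobody has more than $D$ children and that $A_j\le D\chi_j$ for all $j<N$.

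We claim that a broad family then has at least $D^8$ medium members. For the last term this is clear, since the family has at least $t/D^2$ leaves.

For the $i$th term, call a member \emph{heavy} if its size is at least $m=h_i/(2D)$, and note that $m\ge1$. The ancestor is heavy. A heavy member with no heavy child has size at most $1+Dm\le h_i$, so it is medium. Suppose there are $l$ such members. Then there are at most $Dl$ heavy members. Every other member belongs to the subtree of a non-heavy child of a heavy member. Hence
$$
t/D\le Dl(1+Dm)\le Dlh,
$$
which gives $l\ge D^8$.

Consequently some generation $j<N$ contains at least $D^6$ individuals with a medium child. Given the environment and $Z_j'$, the number of such individuals is binomial with mean at most $Z_j'A_jm_{j+1}$. On the event considered, this mean is at most $D^4$. By the exponential Markov inequality, the remaining probability is at most $N\exp(2D^4-D^6)$.
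\end{proof}

\begin{prop}\label{prop:reg}
For admissible $\alpha$, uniformly in $t'\in[t,2t]$,
\begin{equation}\label{eq:reg}
p_n(t)\preceq w_\alpha(n,t),\qquad p_n(t')-p_n(t)\preceq\frac{t'-t+1}{t}\,w_\alpha(n,t).
\end{equation}
\end{prop}

\begin{proof}
Let $k=\lfloor t\rfloor+1$, and apply Lemma \ref{lem:smooth} to $W_n$ and $W_{n-1}$. For $n\le K\log t$ and large $t$ the exceptional event is empty. Up to negligible terms,
$$
p_n(t)-p_n(t+1)=\P[W_n=k]-\P[W_{n-1}=k]=-\int_{t/2}^{2t}\psi_h'(k-u)p_n(u)\,du.
$$
By \eqref{eq:mellin}, the integral is at most $c(n+1)^ch^{-2}t\,w_\alpha(n,t)$ in absolute value. Here $h=t^{1-10\eps}$ with $\eps$ arbitrarily small. Since $p_n$ is constant between consecutive integers, the second bound follows. Averaging it over $t'\in[t,2t]$ and using \eqref{eq:mellin} again gives the first.
\end{proof}

\subsection{An approximate renewal equation}

\begin{prop}\label{prop:ren}
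For admissible $\alpha$,
$$
p_{n+1}(t)-\E\,p_n(t/A)\preceq t^{-\gamma/16}\,w_\alpha(n,t).
$$
\end{prop}

\begin{proof}
{\sc Step 1. Reduction to averages.}
Take $h=t^{1-\gamma/16}$ in \eqref{eq:g}, and put $\Theta=(t/h)^3$. The event $\{A>\sqrt t\}$ is negligible. On its complement we can use \eqref{eq:reg} at the point $t/A$. Therefore $\E p_n(\cdot/A)$ also satisfies \eqref{eq:reg}, and both terms in the claim may be replaced by their integrals against $g$. It suffices to prove that
\begin{equation}\label{eq:avg}
\E[G(W_{n+1})-G(W_n)]-\E[G(AW_n)-G(AW_{n-1})]\preceq\Theta\, t^{-\gamma/4}w_\alpha(n,t).
\end{equation}

\medskip\noindent
{\sc Step 2. The evolution without branching noise.}
For $v,x\ge0$ and $l\ge0$ let
$$
f_l(v,x)=\E[G(v+xR_l)-G(v+xR_{l-1})]\in[0,1].
$$
Conditioning on $A_0$ gives
\begin{equation}\label{eq:frec}
f_{l+1}(v,x)=\E f_l(v+x,Ax).
\end{equation}
Put $\Gamma_l=c(l+1)^c\Theta\,w_\alpha(l,t)$. We claim that for $x>0$
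\begin{align}
|\partial_xf_l|&\le\Gamma_l\,x^{\alpha-1}&&\text{if }\alpha\le1,\label{eq:d1}\\
|\partial_x^2f_l|&\le\Gamma_l\,x^{\gamma-1}(v+x)^{\alpha-1-\gamma}&&\text{if }\alpha>1,\label{eq:d2}\\
|\partial_vf_l|&\le\Gamma_l\,x^\alpha/t&&\text{if }v\le t/2.\label{eq:d3}
\end{align}
Indeed, $x^i\partial_x^i\partial_v^jf_l=\E[H(xR_l)-H(xR_{l-1})]$, where $H(u)=u^iG^{(i+j)}(v+u)$. The two arguments of $H$ differ by $x\Pi_l$. For $i+j\ge1$, the function $H$ vanishes unless $t\le v+u\le2t$.

For \eqref{eq:d1} we have $|H|+t|H'|\le c\Theta$. So the increment of $H$ is at most $c\Theta\min\{1,x\Pi_l/t\}\le c\Theta(x\Pi_l/t)^\alpha$.

For \eqref{eq:d2}, on the support of $H$,
$$
|H'(u)|\le c\Theta ut^{-2}\le c\Theta t^{-\alpha}u^\gamma(v+u)^{\alpha-1-\gamma}.
$$
As $R_l\ge1$, the increment is at most $c\Theta t^{-\alpha}x^{1+\gamma}(v+x)^{\alpha-1-\gamma}\Pi_lR_l^{\alpha-1}$.

For \eqref{eq:d3}, the increment is at most
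$$
c\Theta t^{-1}\min\{1,x\Pi_l/t\}\1_{\{xR_l\ge t/2\}}\le c\Theta t^{-1}(x/t)^\alpha\Pi_l^\beta R_l^{\alpha-\beta}.
$$
Taking expectations and using \eqref{eq:mixed} proves the three claims.

\medskip\noindent
{\sc Step 3. Removing the noise.}
Fix $0<a\le t^{1/4}$ and put $F_j=f_{n-j}(aW_{j-1},aZ_j)$, so that $F_n=G(aW_n)-G(aW_{n-1})$. By \eqref{eq:frec}, with $l=n-j-1$,
$$
\E[F_{j+1}-F_j\mid\cF_j]=\E\big[f_l(aW_j,aZ_{j+1})-f_l(aW_j,aA_jZ_j)\,\big|\,\cF_j\big].
$$
If $\alpha\le1$, then by \eqref{eq:d1} the integrand is at most $c\Gamma_la^\alpha|Z_{j+1}-A_jZ_j|^\alpha$ in absolute value.

If $\alpha>1$, expand to first order around $aA_jZ_j$. The linear term has mean zero given $\cF_j$ and $Q_j$. By \eqref{eq:d2}, the remainder is at most
$$
c\Gamma_la^\alpha|Z_{j+1}-A_jZ_j|^{1+\gamma}(W_j+A_jZ_j+Z_{j+1})^{\alpha-1-\gamma}.
$$
In both cases \eqref{eq:MZ} and the Cauchy--Schwarz inequality give, since $Z_j$ is an integer,
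$$
\big|\E[F_{j+1}-F_j\mid\cF_j]\big|\le c\Gamma_la^\alpha Z_j^\beta W_j^{\alpha-\beta-\gamma}.
$$

Following an idea of \cite{KKS}, we stop the process when it becomes large. Let $J=\inf\{j:W_j>\sqrt t\}$. Then $F_n=0$ unless $J\le n$, and $W_j^{-\gamma}\le t^{-\gamma/2}$ on $\{J\le j\}$. Sum the increments of $F$ from $J$ to $n$ and use \eqref{eq:mixed}. Uniformly in $a$, this gives
\begin{multline}\label{eq:stop}
\E[G(aW_n)-G(aW_{n-1})]-\E[f_{n-J}(aW_{J-1},aZ_J);\,J\le n]\\
\preceq a^\alpha\Theta\, t^{-\gamma/2}w_\alpha(n,t).
\end{multline}

\medskip\noindent
{\sc Step 4. Conclusion.}
The event $\{A>t^{1/4}\}$ is negligible. By \eqref{eq:MZ}, so is the event $\{J\le n+1,\ W_J>t^{3/4}\}$. Apply \eqref{eq:stop} twice: with $a=1$ and $n+1$ in place of $n$, and with $a=A$. In the first application use \eqref{eq:frec}, and note that $\{J=n+1\}$ contributes only if $W_J>t$.

Up to an acceptable error, the left side of \eqref{eq:avg} thus equals
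$$
\E\big[f_{n-J}(W_J,AZ_J)-f_{n-J}(AW_{J-1},AZ_J);\ J\le n,\ W_J\le t^{3/4},\ A\le t^{1/4}\big].
$$
Both first arguments lie in $[0,t^{3/4}]$. By \eqref{eq:d3}, this expectation is bounded in absolute value by
$$
ct^{-1/4}\sum_{j\le n}\Gamma_{n-j}\E Z_j^\alpha\preceq\Theta\, t^{-1/4}w_\alpha(n,t).
$$
This proves \eqref{eq:avg}.
\end{proof}

\subsection{Solutions of the approximate renewal equation}
Let $\P_s$ be the law under which the $A_k$ are iid with distribution $\lambda(s)^{-1}a^s\P[A\in da]$.

\begin{lem}\label{lem:impl}
Let $\alpha>0$ satisfy $\rho=\rho(\alpha)>0$, and put $\sigma=\sigma(\alpha)$. Let $q_0,q_1,\ldots$ be uniformly bounded real functions on $(0,\infty)$, each with at most countably many discontinuities, and put $q_{-1}=0$. Suppose that for some $\delta,K>0$
\begin{align}
q_n(t)-\E\,q_{n-1}(t/A)&\preceq t^{-\delta}w_\alpha(n,t),\label{eq:a}\\
q_n(t)\1_{\{n\ge K\log t\}}&\preceq t^{-\delta}w_\alpha(n,t).\label{eq:b}
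\end{align}
Put $q_n^*(t)=q_n(t)\1_{\{n<K\log t\}}$. Then the following hold.
\begin{enumerate}
\item[(i)] For $s$ near $\alpha$, the limit $c_q(s)=\lim_n\lambda(s)^{-n}\int_0^\infty t^{s-1}q_n^*(t)\,dt$ exists and is continuous in $s$. Moreover $|q_n^*(t)|\le c(n+1)^{-1/2}w_s(n,t)$, uniformly in such $s$.
\item[(ii)] As $n\to\infty$, uniformly in $t>0$,
$$
\sigma\sqrt n\,\frac{q_n^*(t)}{w_\alpha(n,t)}=c_q(\alpha)\,\varphi\Big(\frac{\log t-n\rho}{\sigma\sqrt n}\Big)+o(1).
$$
\item[(iii)] Define $s_t$ and $y$ as in \eqref{eq:y}, with $\alpha,\rho$ in place of $\alpha_*,\rho_*$. As $t\to\infty$, uniformly in $n$,
\begin{align*}
\sum_{l\le n}\frac{q_l^*(t)}{w_\alpha(l,t)}&=\frac{c_q(\alpha)}\rho\,\Phi(y)+o(1),\\
\sum_{l\le n}\frac{n-l+1}{s_t}\,\frac{q_l^*(t)}{w_\alpha(l,t)}&=\frac{c_q(\alpha)}\rho\,\Psi(y)+o(1+y^+).
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
{\sc Step 1. The source term.}
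Let $e_n(t)=q_n^*(t)-\E q_{n-1}^*(t/A)$ and $x=\log t$. We show that for some $\delta'>0$
\begin{equation}\label{eq:source}
|e_n(t)|\le c\,w_\alpha(n,t)\,e^{-\delta'(n+|x|)}\qquad\text{for all }n\ge0,\ t>0.
\end{equation}
Suppose first that $n\ge2Kx$. Then $q_n^*(t)=0$, and for every $r$
$$
|e_n(t)|\le c\,\P[\log A>(n-1)/K-x]\le c_re^{-r(n/K-x)}.
$$
This suffices, because $n/K-x\ge(n/K+|x|)/3$.

Now let $n<2Kx$. Use \eqref{eq:a} at $t$, and \eqref{eq:b} at $t$ and at $t/A$, after discarding the negligible event $\{A>\sqrt t\}$. This gives $|e_n(t)|\le ct^{-\delta/2}w_\alpha(n,t)$, which implies \eqref{eq:source}. After decreasing $\delta'$, the bound \eqref{eq:source} also holds with $w_s$ in place of $w_\alpha$, uniformly for $s$ near $\alpha$.

\medskip\noindent
{\sc Step 2. Proof of} (i) {\sc and} (ii).
Put $u_{j,s}(x)=e_j(e^x)/w_s(j,e^x)$. Iterating the definition of $e_n$, we obtain
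\begin{equation}\label{eq:duh}
\frac{q_n^*(t)}{w_s(n,t)}=\sum_{j=0}^n\E_s\,u_{j,s}(x-\log\Pi_{n-j}).
\end{equation}
Integration in $x$ shows that $c_q(s)=\sum_j\int u_{j,s}$. This is continuous in $s$ by \eqref{eq:source}.

By the Kolmogorov--Rogozin inequality \cite{Pe}, uniformly in $z$ and in $s$ near $\alpha$,
$$
\P_s\big[\log\Pi_m\in[z,z+1]\big]\le c(m+1)^{-1/2}.
$$
So the $j$th term of \eqref{eq:duh} is bounded by $ce^{-\delta'j}(n-j+1)^{-1/2}$, which completes (i).

Stone's local limit theorem for non-lattice laws \cite{St} states that, for each $b>0$ and uniformly in $z$,
$$
\sigma\sqrt m\;\P_\alpha\big[\log\Pi_m\in[z,z+b)\big]=b\,\varphi\Big(\frac{z-m\rho}{\sigma\sqrt m}\Big)+o(1).
$$
Each $u_{j,\alpha}$ is continuous almost everywhere and decays exponentially, so it is directly Riemann integrable. Approximating it by step functions, we can apply Stone's theorem to each term of \eqref{eq:duh}. Dominated convergence in $j$ gives (ii).

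\medskip\noindent
{\sc Step 3. Proof of} (iii).
Use (i) with $s=\alpha\pm\delta''(l+1)^{-1/2}$, where $\delta''$ is small. Taylor's formula for $\Lambda$ yields
$$
\frac{|q_l^*(t)|}{w_\alpha(l,t)}\le\frac c{\sqrt{l+1}}\exp\Big(-\frac{\delta''|x-l\rho|}{\sqrt{l+1}}\Big).
$$
The left side vanishes for $l\ge Kx$. Consider $s_tq_l^*(t)/w_\alpha(l,t)$, with $l=\lceil x/\rho+us_t\rceil$, as a function of $u\in\mathbb R$, set to zero when $l<0$. By the last bound it is dominated by $c(1+|u|)e^{-|u|/c}$. By (ii) it converges to $c_q(\alpha)\varphi(u)/\rho$. Integrating against $\1_{\{u\le y\}}$ and against $(y-u)^+$ gives (iii).
\end{proof}

\section{Large deviations of $T_t^W$}\label{sec:T}

\subsection{Speeds above $\rho_*$}

\begin{proof}[Proof of Theorem \ref{thm:1}]
We apply Lemma \ref{lem:impl} to $q_n=p_n$. Condition \eqref{eq:a} follows from Proposition \ref{prop:ren}, since $p_0(t)=0$ for $t\ge1$.

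Take $\alpha'\in(\alpha_*,\alpha)$, so that $\lambda(\alpha')<\lambda(\alpha)$. If $K$ is large, then $w_{\alpha'}(n,t)\le t^{-1}w_\alpha(n,t)$ for $n\ge K\log t$. So \eqref{eq:b} follows from Proposition \ref{prop:reg} applied with $\alpha'$. By \eqref{eq:mellin}, again for large $K$,
$$
\int_0^{e^{n/K}}t^{\alpha-1}p_n(t)\,dt\le c(n+1)^ce^{(\alpha-\alpha')n/K}\lambda(\alpha')^n=o(\lambda(\alpha)^n).
$$
Hence $\cC_1(\alpha)$ exists and equals $\alpha c_p(\alpha)$. It is positive by \eqref{eq:mellin}. For $K>1/\rho(\alpha)$, formula \eqref{eq:thm1} is Lemma \ref{lem:impl}(ii).
\end{proof}

In the subcritical case take $\alpha=\kappa$ and $K$ large. Lemma \ref{lem:impl}(iii) and the bound $\sum_{l\ge n}p_l(t)\le\P[Z_n>0]\le\lambda_*^n$ recover \eqref{eq:KKS} in the form
\begin{equation}\label{eq:tailW}
\P[W_\infty>t]\sim\frac{\cC_1(\kappa)}{\kappa\rho(\kappa)}\,t^{-\kappa}.
\end{equation}

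\subsection{The strongly subcritical case}
At $\alpha=\alpha_*$ the functions $p_n$ do not satisfy \eqref{eq:b}. We show that their second differences
$$
d_n=p_n-2\lambda(1)p_{n-1}+\lambda(1)^2p_{n-2}
$$
do.

\begin{proof}[Proof of Theorem \ref{thm:2}]
Write $w=w_{\alpha_*}$ and $\hat\kappa=\alpha_*-1$.

\medskip\noindent
{\sc Step 1. Size biasing.}
Let $\hat\P$ have density $Z_n/\lambda(1)^n$ with respect to $\P$ on $\cF_n$. We use the spine description of this measure \cite{LPP}. One individual in each generation is marked. The pairs formed by $Q_j$ and the number of children of the marked individual of generation $j$ are iid, with law $\lambda(1)^{-1}\,i\,q(i)\,\P[Q\in dq]$. One of these children is marked, and unmarked individuals reproduce according to $Q_j$. In particular the $A_j$ have the same law as under $\P_1$.

Let $Z_j^{(a)}$ be the number of descendants in generation $j$ of the marked individual of generation $a$. The process $(Z_{a+j}^{(a)})_{j\ge0}$ is a copy of $Z$, independent of the history up to generation $a$.

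Fix $0<s<\min\{1,\hat\kappa\}$ and let $\theta=\lambda(1+s)/\lambda(1)<1$. By Jensen's inequality, $\hat\E(Z_j^{(a)}-Z_j^{(a+1)})^s\le c\theta^{j-a}$ for $j>a$. This gives the first two of the following bounds, and \eqref{eq:mixed} gives the third:
\begin{equation}\label{eq:hat}
\hat\P[Z_j\ne Z_j^{(a)}]\le c\theta^{j-a},\qquad\sup_j\hat\E Z_j^s<\infty,\qquad\hat\E W_n^{\hat\kappa}\le c(n+1)^c.
\end{equation}

\medskip\noindent
{\sc Step 2. Condition \eqref{eq:b} for $d_n$.}
Take $h=t^{1-\delta}$ in \eqref{eq:g}, with $\delta=\min\{1,\hat\kappa\}/12$. Let $U$ be independent and uniform on $[0,1]$, and put
$$
\Xi_{a,n}=\sum_{j=a}^{n-1}Z_j^{(a)}+UZ_n^{(a)}.
$$
Then $\int gp_n=\E[Z_ng(W_{n-1}+UZ_n)]=\lambda(1)^n\hat\E g(\Xi_{0,n})$. Therefore
$$
\lambda(1)^{-n}\int g\,d_n=\hat\E\big[g(\Xi_{0,n})-g(\Xi_{1,n})-g(\Xi_{0,n-1})+g(\Xi_{1,n-1})\big].
$$
Changing the first index alters $\Xi$ by at most $Y=1+\sum_{j=1}^n(Z_j-Z_j^{(1)})$. Changing the second index alters it by at most $Y'=Z_{n-1}+Z_n$. Hence the right side is bounded in absolute value by
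$$
ch^{-2}t^{3/4}\,\hat\P[W_n\ge t]+ch^{-1}\,\hat\P[Y>t^{3/4},\,Y'>t^{3/4}].
$$

Let $a=\lfloor n/2\rfloor$. By \eqref{eq:hat}, outside an event of probability at most $c\theta^{n/2}$ we have $Z_a=Z_a^{(1)}$ and $Z_{n-1}=Z_{n-1}^{(a)}$. In that case $Y\le W_a$ and $Y'=Z_{n-1}^{(a)}+Z_n^{(a)}$. The two right-hand sides are independent, so by Markov's inequality
$$
\hat\P[Y>t^{3/4},\,Y'>t^{3/4}]\le cn^ct^{-3\hat\kappa/2}+c\theta^{n/2}.
$$
For large $K$ and $n\ge K\log t$ we obtain $\int gd_n\preceq t^{-\delta}w(n,t)$. By \eqref{eq:reg}, the same bound holds for $d_n(t)$. This is \eqref{eq:b}.

\medskip\noindent
{\sc Step 3. Summation.}
Condition \eqref{eq:a} for $d_n$ follows from Proposition \ref{prop:ren} by linearity. Since $\lambda(\alpha_*)=\lambda(1)$,
$$
\frac{p_n(t)}{w(n,t)}=\sum_{l\le n}(n-l+1)\frac{d_l(t)}{w(l,t)}.
$$
For $n\le M\log t$, replacing $d_l$ by $d_l^*$ changes this sum by $O(t^{-\delta/2})$. By Lemma \ref{lem:impl}(iii), the asymptotic formula holds with $\cC_2=c_d(\alpha_*)/\rho_*$, provided that this number is positive.

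Take $K>1/\rho_*$ and $\alpha$ slightly larger than $\alpha_*$. By \eqref{eq:mellin} at $\alpha_*$ and the convexity of $\Lambda$,
$$
\int_0^{e^{n/K}}t^{\alpha-1}|d_n(t)|\,dt\le c(n+1)^ce^{(\alpha-\alpha_*)n/K}\lambda(1)^n=o(\lambda(\alpha)^n).
$$
Thus $\alpha c_d(\alpha)=(1-\lambda(1)/\lambda(\alpha))^2\cC_1(\alpha)$. The stated expression for $\cC_2$ now follows from the continuity of $c_d$.

\medskip\noindent
{\sc Step 4. Positivity.}
Let $\alpha_*<\alpha\le\alpha_*+1$. The constants $\delta$ in this step do not depend on $\alpha$. Put $z_n=\E Z_n^\alpha$ and $r_n=\E[R_n^\alpha-R_{n-1}^\alpha]$.

By (H3), $Q$ is not a point mass. So Jensen's inequality $\E[Z_1^\alpha\mid Z_0=k]\ge\lambda(\alpha)k^\alpha$ is strict for each $k\ge1$, and the difference is continuous in $\alpha$. By \eqref{eq:hat}, for a large fixed $m$,
$$
z_{n+1}-\lambda(\alpha)z_n\ge\delta\,\E[Z_n;Z_n\le m]=\delta\lambda(1)^n\,\hat\P[Z_n\le m]\ge\delta\lambda(1)^n.
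$$
Similarly, since $R_\infty<\infty$ a.s. under $\P_1$,
\begin{equation}\label{eq:rn}
\begin{split}
r_{n+1}-\lambda(\alpha)r_n&=\E\int_{R_n}^{R_{n+1}}\alpha\big(u^{\alpha-1}-(u-1)^{\alpha-1}\big)\,du\\
&\ge\delta\,\E[\Pi_{n+1};R_{n+1}\le m]\ge\delta\lambda(1)^n.
\end{split}
\end{equation}
Hence $\lambda(\alpha)^{-n}z_n$ and $\lambda(\alpha)^{-n}r_n$ increase to limits $z$ and $r$, each at least $\delta(1-\lambda(1)/\lambda(\alpha))^{-1}$.

Fix $l\ge1$, and let $F(k)=\E[W_l^\alpha-W_{l-1}^\alpha\mid Z_0=k]$. By the convexity of $u^\alpha$,
$$
\E[W_{n+l}^\alpha-W_{n+l-1}^\alpha]\ge\E F(Z_n).
$$
The law of large numbers and Fatou's lemma give $\liminf_kk^{-\alpha}F(k)\ge r_l$. Bounded values of $Z_n$ contribute only $O(\lambda(1)^n)$ to $z_n$. Therefore $\cC_1(\alpha)\ge z\lambda(\alpha)^{-l}r_l$. Letting $l\to\infty$, we get
$$
\cC_1(\alpha)\ge zr\ge\delta\big(1-\lambda(1)/\lambda(\alpha)\big)^{-2}.
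$$
So $\cC_2>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tail}]
By Theorem \ref{thm:1} or Theorem \ref{thm:2}, $p_{n+j}(t)/p_n(t)\to\lambda(\alpha)^j$ for each fixed $j$. For $n+j<K\log t$ this ratio is at most $c(j+1)\lambda(\alpha)^j$, by Lemma \ref{lem:impl}(i) or by Theorem \ref{thm:2}. The remaining probabilities $p_{n+j}(t)$ sum to at most $\lambda_*^{K\log t}$, which is $o(p_n(t))$ for large $K$.
\end{proof}

\subsection{Perpetuities}

\begin{proof}[Proof of Theorem \ref{thm:perp}]
In this proof $p_n(t)=\P[T_t^V=n]$ for $t\ge0$, and $p_n(t)=0$ for $t<0$. The proof of \eqref{eq:mellin} applies with $(\Pi_nB_n,V_n)$ in place of $(Z_n,W_n)$.

Let $f$ be the density of $\log A$, and let $2a$ be its H\"older exponent. H\"older continuity gives $f(x)^{1+1/(2a)}\le c\P[\log A\ge x]$, so $f$ decays faster than any exponential at $+\infty$. Consequently, for all real $x$ and $|z|\le1$,
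$$
f(x)\le ce^{-\alpha x},\qquad|f(x+z)-f(x)|\le c|z|^ae^{-\alpha x}.
$$
For $t>0$ we have $\bar p_n(t):=\E p_n(t/A)=\int p_n(u)f(\log(t/u))\,du/u$. By \eqref{eq:mellin}, for admissible $\alpha$ and $t'\in[t/2,2t]$,
$$
\bar p_n(t)\preceq w_\alpha(n,t),\qquad\bar p_n(t')-\bar p_n(t)\preceq(|t'-t|/t)^aw_\alpha(n,t).
$$
Since $p_{n+1}(t)=\E\bar p_n(t-B_0)$, we obtain \eqref{eq:a} with $\delta=a$. We also obtain \eqref{eq:reg}, with the factor $(t'-t+1)/t$ raised to the power $a$. The first assertion now follows as in the proof of Theorem \ref{thm:1}.

In the strongly subcritical case use $d_n=p_n-\lambda(1)p_{n-1}$. With $s$, $\theta$ and $U$ as in the proof of Theorem \ref{thm:2}, we have $|g(u)-g(u')|\le c|u-u'|^s$ and $\E_1\Pi_n^s=\theta^n$. Hence
$$
\lambda(1)^{-n}\int gp_n=\E_1[B_ng(V_{n-1}+U\Pi_nB_n)]=\E B_0\cdot\E_1g(V_\infty)+O(\theta^n).
$$
So $d_n$ satisfies \eqref{eq:b}, and it satisfies \eqref{eq:a} by linearity. The first formula of Lemma \ref{lem:impl}(iii) gives the claim with $\cC_4=c_d(\alpha_*)/\rho_*$.

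As before, $\alpha c_d(\alpha)=(1-\lambda(1)/\lambda(\alpha))\cC_3(\alpha)$ for $\alpha$ slightly above $\alpha_*$. The bound \eqref{eq:rn} holds for $V$ as well: replace $u-1$ by $u-B_0$, and restrict to the event $\{V_{n+1}\le m,\ B_0\ge1/m,\ B_{n+1}\ge1/m\}$. Hence $\cC_4>0$.
\end{proof}

\section{Estimates for the total progeny}\label{sec:W}

From now on $\E\log A<0$. The symbol $a\preceq b$ now means that $|a|\le c_\eps t^\eps b$ for every $\eps>0$, uniformly in the range of $n$ indicated. Put
$$
\pi_n(t)=n^{-1}\P[S_n=\lceil t\rceil],\qquad L=\lceil\log^2t\rceil.
$$
Thus $n\pi_n$ is the density of $S_n-U$, where $U$ is independent and uniform on $[0,1]$.

Since $\P[Z_L>0]\le\lambda_*^L$, outside a negligible event none of the first $t^3$ families occupies more than $L$ generations. If all families are cut after $L$ generations, then families whose indices are at least $L$ apart become independent.

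\subsection{Preliminary bounds for $S_n$}

\begin{lem}\label{lem:Sn}
Fix $\eta>0$. Uniformly in $1\le n\le t^{\bar\kappa-\eta}$, the variable $(S_n-b_n)/t$ tends to $0$ in probability, and for $t'\in[t,2t]$
\begin{equation}\label{eq:regS}
\pi_n(b_n+t)\preceq t^{-\kappa-1},\qquad\pi_n(b_n+t')-\pi_n(b_n+t)\preceq(t'-t+1)\,t^{-\kappa-2}.
\end{equation}
Moreover there is $\delta>0$ such that, for $n,m\in[t^\eta,t^{\bar\kappa-\eta}]$,
\begin{equation}\label{eq:comp}
\pi_n(b_n+t)-\pi_m(b_m+t)\preceq t^{-\kappa-1-\delta}.
\end{equation}
\end{lem}

\begin{proof}
{\sc Step 1. Small families.}
Let $0<\eps<\min\{1/12,\eta/(4\kappa+4)\}$ and $u=t^{1-\eps}$. Put $Y_i^*=Y_i\1_{\{Y_i>u\}}$ and $\Sigma_{j,l}=\sum_{j\le i<l}Y_i^*$. By \eqref{eq:tailW},
$$
\big|n\E[Y_0;Y_0\le u]-b_n\big|\le ct^{1-\eta/2},\qquad n\E[Y_0^2;Y_0\le u]\le ct^{2-\eta/2}.
$$
Cut the families after $L$ generations, and apply Bernstein's inequality to each residue class of indices modulo $L$. Outside a negligible event we get
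\begin{equation}\label{eq:bern}
|S_n-b_n-\Sigma_{0,n}|\le t^{1-\eps/2}.
\end{equation}
We have $\P[\Sigma_{0,n}\ne0]\le cnu^{-\kappa}$, and $\eps$ is arbitrarily small. This proves the convergence in probability, and also the bound $\P[S_n-b_n>t/3]\preceq nt^{-\kappa}$.

\medskip\noindent
{\sc Step 2. Proof of \eqref{eq:regS}.}
By \eqref{eq:bern}, the event that $S_n-b_n>t/3$ and no family is broad is negligible. Apply Lemma \ref{lem:smooth} with $N=n+L$. For integers $k$ with $|k-b_n-t|\le2$, it shows that $\P[S_n=k]$ equals $\E[\psi_h(k-S_n);\,S_n-b_n>t/3]$ up to a negligible term. Since $|\psi_h|\le c/h$, $|\psi_h'|\le c/h^2$ and $h=t^{1-10\eps}$, both bounds follow.

\medskip\noindent
{\sc Step 3. Proof of \eqref{eq:comp}.}
Now fix $\eps$, and take $h=t^{1-\eps/8}$ in \eqref{eq:g}. By \eqref{eq:regS} and \eqref{eq:bern},
$$
\pi_n(b_n+t)-n^{-1}\E g(\Sigma_{0,n})\preceq\big(h/t+(t/h)^2t^{-\eps/2}\big)t^{-\kappa-1}.
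$$
We use a telescoping sum, as in Jakubowski \cite{Ja}:
$$
g(\Sigma_{0,n})=\sum_{j<n}\big(g(\Sigma_{j,n})-g(\Sigma_{j+1,n})\big).
$$
The $j$th term vanishes unless $Y_j>u$. For $j\le n-L$ it equals $g(\Sigma_{j,j+L})-g(\Sigma_{j+1,j+L})$, unless $Y_j>u$ and $Y_i>u$ for some $i\in[j+L,n)$. By stationarity,
$$
\Big|n^{-1}\E g(\Sigma_{0,n})-\E\big[g(\Sigma_{0,L})-g(\Sigma_{1,L})\big]\Big|\le\frac ch\Big(\frac Ln\,u^{-\kappa}+nu^{-2\kappa}\Big)\preceq t^{-\kappa-1-\eps/8}.
$$
The second expectation on the left does not depend on $n$. So \eqref{eq:comp} holds with $\delta=\eps/8$.
\end{proof}

\begin{lem}\label{lem:renS}
There are $c_0,\delta_0>0$ such that, for $1\le n\le t^{\min\{\kappa,1\}/4}$,
$$
\pi_n(t)-\E[A^{-1}\pi_n(t/A)]\preceq n^{c_0}\,t^{-\kappa-1-\delta_0}.
$$
\end{lem}

\begin{proof}
Let $Z_j'$ be the number of members of the first $n$ families in generation $j$. Put
$$
\epsilon_j=Z_j'-A_{j-1}Z_{j-1}',\qquad R^{(j)}=1+A_j+A_jA_{j+1}+\cdots,\qquad J=\inf\{j:Z_j'>\sqrt t\}.
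$$
Let $\Xi=Z_J'R^{(J)}$, with $Z_J'=\Xi=0$ if $J=\infty$. Then
$$
S_n=\sum_{j<J}Z_j'+\Xi+\sum_{j>J}\epsilon_jR^{(j)}.
$$
Outside a negligible event, only indices $j\le n+L$ contribute and $Z_J'\le t^{3/4}$. The first sum is then at most $t^{7/8}$.

Let $\kappa/2\le s<\kappa$. We have $\E(R^{(j)})^s<\infty$, and $\E S_n^s\le cn^{\kappa+1}$ by \eqref{eq:tailW}. By \eqref{eq:MZ} and the Cauchy--Schwarz inequality,
$$
\E[|\epsilon_j|^s;J<j]\le c\,\E[S_n^{s/2};S_n>\sqrt t\,]\le cn^{\kappa+1}t^{-s/4}.
$$
The variable $R^{(j)}$ is independent of $\cF_j$. By Markov's inequality, and since $s$ may be taken close to $\kappa$,
$$
\P[|S_n-\Xi|>2t^{7/8}]\preceq n^{c_0}t^{-9\kappa/8},\qquad c_0=2\kappa+2.
$$

Next, $R^{(J)}$ is independent of $Z_J'$, and $R^{(0)}$ has the law of $1+AR^{(0)}$. So $\Xi$ has the law of $Z_J'+A\Xi$. Compare $S_n-U$ with $\Xi$, and compare $A(S_n-U)$ with $Z_J'+A\Xi$ outside the negligible event $\{A>t^{1/16}\}$. Since $\P[(1+A)S_n>t/2]\preceq n^{c_0}t^{-\kappa}$, we find for $g$ as in \eqref{eq:g}
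$$
\E g(S_n-U)-\E g(A(S_n-U))\preceq n^{c_0}\big(h^{-2}t^{15/16-\kappa}+h^{-1}t^{-9\kappa/8}\big).
$$

The two random variables have densities $n\pi_n$ and $n\E[A^{-1}\pi_n(\cdot/A)]$. In the present range of $n$, the bounds \eqref{eq:regS} hold without $b_n$ at all points larger than $\sqrt t$. Hence they also hold for $\E[A^{-1}\pi_n(\cdot/A)]$. Taking $h=t^{1-\delta_0}$ with $\delta_0=\min\{1,\kappa\}/48$ finishes the proof.
\end{proof}

\subsection{Conclusions}

\begin{proof}[Proof of Theorems \ref{thm:loc} and \ref{thm:imm}]
{\sc Step 1. A renewal equation.}
For Theorem \ref{thm:loc} let $m(t)=1$. For Theorem \ref{thm:imm} let $m(t)=\lceil t^{\eta_0}\rceil$, where $0<\eta_0<\min\{\kappa,1\}/8$ and $c_0\eta_0<\delta_0/2$. Put $\pi(t)=\pi_{m(t)}(t)$. We claim that
\begin{equation}\label{eq:piren}
\pi(t)-\E[A^{-1}\pi(t/A)]=O(t^{-\kappa-1-\delta}).
\end{equation}
In the first case this is Lemma \ref{lem:renS}. In the second case we must also replace $\pi_{m(t)}(t/A)$ by $\pi(t/A)$. On $\{1/t\le A\le\sqrt t\}$ this is justified by \eqref{eq:comp}, after removing the centerings with \eqref{eq:regS}. The event $\{A>\sqrt t\}$ is negligible. By \eqref{eq:regS}, the event $\{A<1/t\}$ contributes $\preceq t^{-2\kappa-1}$.

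\medskip\noindent
{\sc Step 2. Convergence.}
Let $F(x)=e^{(\kappa+1)x}\pi(e^x)$ and $e(x)=F(x)-\E_\kappa F(x-\log A)$. By \eqref{eq:regS}, $F(x)\le ce^{\kappa x/2}$ for all real $x$. Therefore
$$
\E_\kappa F(x-\log\Pi_j)\le ce^{\kappa x/2}\lambda(\kappa/2)^j,
$$
which tends to $0$ as $j\to\infty$. It follows that
$$
F(x)=\sum_{j\ge0}\E_\kappa\,e(x-\log\Pi_j).
$$
By the same bound and \eqref{eq:piren}, $|e(x)|\le ce^{-\delta|x|}$. As $e$ is continuous almost everywhere, it is directly Riemann integrable. The key renewal theorem for a non-lattice random walk with positive drift (see \cite{AMN,Go}) shows that $F(x)$ converges, as $x\to\infty$, to $C=\rho(\kappa)^{-1}\int e$.

In the first case, \eqref{eq:tailW} identifies $C$ as $\cC_1(\kappa)/\rho(\kappa)$. This proves Theorem \ref{thm:loc}. In the second case, \eqref{eq:regS} and \eqref{eq:comp} show that $t^{\kappa+1}\pi_n(b_n+t)\to\cC_5:=C$, uniformly in the range of Theorem \ref{thm:imm}.

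\medskip\noindent
{\sc Step 3. Positivity of $\cC_5$.}
Let $m$ be of order $t^\eta$, with $\eta$ small. Sum the last limit over $[t,t^2]$, and use \eqref{eq:regS} beyond $t^2$. This gives
\begin{equation}\label{eq:tailS}
\P[S_m>t]=\big(\cC_5/\kappa+o(1)\big)\,m\,t^{-\kappa}.
\end{equation}

For $j<m$, let $E_j$ be the event that the families founded before generation $j$ have no member in generation $j$ and have total size at most $t$. It is independent of $Y_j$, and the events $E_j\cap\{Y_j>t\}$ are disjoint.

The generation sizes $Z_j'$ are tight, because $\E(Z_j')^s\le\sum_i\lambda(s)^i$ for $0<s<\min\{1,\kappa\}$. Also $\P[Q(0)>0]\ge\P[A<1]>0$. Thus, for a large fixed $k$ and $1\le j<m$,
$$
\P[E_j]\ge\P[Z_{j-1}'\le k]\,\E[Q(0)^k]-\P[S_m>t]\ge\delta.
$$
Hence $\P[S_m>t]\ge\delta m\P[W_\infty>t]$. By \eqref{eq:tailW} and \eqref{eq:tailS}, $\cC_5>0$.
\end{proof}

\section{Estimates for the random walk}\label{sec:X}

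We recall two classical constructions. First, given $\omega$, the crossing times $\tau_{z+1}-\tau_z$ are independent. As in \cite{KKS}, each of them equals $2Y-1$, where $Y$ is the size of a family with offspring laws $Q(j)=\omega_i(1-\omega_i)^j$, for $i=z,z-1,\ldots$ in turn. Hence $\tau_x$ has the law of $2S_x-x$. For these laws $A_0/\chi_0=1+A_0$, so (H2) and (H3) hold. If $\kappa>1$, then $\mu=2\E W_\infty-1$.

Second, call $z\ge0$ a \emph{regeneration point} if the walk never visits $z-1$ after time $\tau_z$. Let $\mathcal D$ be the event that $0$ is a regeneration point, and let $\zeta$ be the smallest positive one. Then $\P[\mathcal D]>0$. Regeneration points correspond to the times at which all earlier families in the process with immigration are extinct, so $\P[\zeta>l]\le ce^{-\delta l}$ by \cite[Lemma 2]{KKS}. If $\kappa>1$, the renewal formula for the speed \cite{SZ} gives $\E[\tau_\zeta;\mathcal D]=\mu$.

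\begin{proof}[Proof of Theorem \ref{thm:rwre}]
The formula for $\P[\tau_x=n]=\P[S_x=(n+x)/2]$ follows from Theorem \ref{thm:imm}, because $(n+x)/2-b_x\sim t/2$. To prove the second formula put
$$
a(l,j)=\P[\mathcal D,\ X_j=l,\ \tau_\zeta>j],\qquad a_u=\P[\mathcal D,\ \tau_\zeta>u].
$$

\medskip\noindent
{\sc Step 1. The tail of a regeneration block.}
We show that
\begin{equation}\label{eq:block}
a_t\sim\tfrac12\cC_6t^{-\kappa}.
\end{equation}
If $z$ is a regeneration point, let $\Delta_z$ be the time from $\tau_z$ until the next regeneration point is hit. Otherwise let $\Delta_z=0$.

The path up to $\tau_z$ uses only the environment to the left of $z$. A continuation that never visits $z-1$ uses only the rest of the environment. Hence
$$
\P[\Delta_z>u]=a_u,\qquad\P[\Delta_z>u,\,\Delta_{z'}>u]\le a_u^2/\P[\mathcal D]\quad\text{for }z\ne z'.
$$
Also $a_t\le\P[\tau_L>t]+\P[\zeta>L]\preceq t^{-\kappa}$.

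Let $m=\lceil t^{\eta_1}\rceil$ with $\eta_1$ small, and fix $\eps>0$. Outside a negligible event,
$$
\Big|\tau_m-\sum_{z<m}\Delta_z\Big|\le\tau_L+(\tau_{m+L}-\tau_m).
$$
The right side exceeds $\eps t$ with probability $o(mt^{-\kappa})$. The probability that two of the $\Delta_z$ with $z<m$ exceed $\eps t/m$ is $\preceq m^{2+2\kappa}t^{-2\kappa}$, which is also $o(mt^{-\kappa})$. Therefore
$$
m\,a_{(1+2\eps)t}-o(mt^{-\kappa})\le\P[\tau_m>t]\le m\,a_{(1-2\eps)t}+o(mt^{-\kappa}).
$$
By \eqref{eq:tailS}, $\P[\tau_m>t]\sim\frac12\cC_6mt^{-\kappa}$. This proves \eqref{eq:block}.

\medskip\noindent
{\sc Step 2. Decomposition.}
Let $x-l$ be the last regeneration point hit by time $n$, and let $n-j$ be its hitting time. By the independence just used and the exponential tail of $\zeta$, up to a negligible term,
\begin{equation}\label{eq:dec}
\P[X_n=x]=\sum_{l=0}^L\sum_{j\ge0}\P[\tau_{x-l}=n-j]\,a(l,j).
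\end{equation}
Likewise $\sum_{l\le L}a(l,j)=a_j$, up to a term that is negligible uniformly in $j$.

If $a(l,j)>0$, then $n-j$ and $x-l$ have the same parity. By the first formula of the theorem, the part of \eqref{eq:dec} with $j\le t/2$ is equivalent to
$$
\kappa\,\cC_6\,x\sum_{j\le t/2}a_j(t-j)^{-\kappa-1}.
$$
If $\kappa>1$, then $\sum_ja_j=\mu$, and this is equivalent to $\kappa\cC_6\mu xt^{-\kappa-1}$. If $\kappa\le1$, it is $O(xt^{-2\kappa}\log t)=o(t^{-\kappa})$.

\medskip\noindent
{\sc Step 3. The terms with $j>t/2$.}
Put $P_l(k)=\P[\tau_{x-l}\in\{k,k+1\}]$. By parity, we may replace $\P[\tau_{x-l}=n-j]$ with $P_l(n-j)$ in \eqref{eq:dec}. We claim that
\begin{equation}\label{eq:tv}
\sum_k|P_l(k)-P_L(k)|\le ct^{-\delta}\qquad\text{for }l\le L.
\end{equation}

We use the following bound \cite[Corollary 1.6]{MR}. If $S$ is a sum of independent integer-valued variables $N_i$, then the total variation distance between the laws of $S$ and $S+1$ is at most
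$$
\Big(\sum_i\sum_k\min\{\P[N_i=k],\P[N_i=k+1]\}\Big)^{-1/2}.
$$
Given $\omega$, the crossing time $\tau_{z+1}-\tau_z$ takes each of the values $1$ and $3$ with probability at least $\omega_z(1-\omega_z)\omega_{z-1}$. These numbers form a positive, stationary, $1$-dependent sequence. So outside a negligible set of environments, the quenched laws of $\tau_{x-L}$ and $\tau_{x-L}+2$ are within $cx^{-1/2}$ of each other. Shifting the quenched version of $P_L$ by one therefore changes it by at most $cx^{-1/2}$ in $\ell^1$.

The variable $\tau_{x-l}-\tau_{x-L}$ is independent of $\tau_{x-L}$ given $\omega$. It exceeds $x^{1/4}$ with annealed probability at most $cL^{\kappa+1}x^{-\kappa/4}$. Since $x\ge t^\eta$, \eqref{eq:tv} follows.

By \eqref{eq:block} and \eqref{eq:tv}, the part of \eqref{eq:dec} with $j>t/2$ equals
$$
\sum_{j>t/2}P_L(n-j)\,a_j+O(Lt^{-\kappa-\delta}).
$$
The weights $P_L(n-j)$, $j\in\mathbb Z$, have total mass $2$. By Lemma \ref{lem:Sn} they concentrate on $j=t+o(t)$. So by \eqref{eq:block} the sum is equivalent to $\cC_6t^{-\kappa}$. Adding the contribution of Step 2 completes the proof.
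\end{proof}

\begin{thebibliography}{99}

\bibitem{Af} V.~I. Afanasyev. On the maximum of a subcritical branching process in a random environment. {\em Stochastic Process. Appl.}, 93:87--107, 2001.

\bibitem{AMN} K.~B. Athreya, D.~McDonald, and P.~Ney. Limit theorems for semi-Markov processes and renewal theory for Markov chains. {\em Ann. Probab.}, 6:788--797, 1978.

\bibitem{BR} R.~R. Bahadur and R.~Ranga Rao. On deviations of the sample mean. {\em Ann. Math. Statist.}, 31:1015--1027, 1960.

\bibitem{BB} V.~Bansaye and J.~Berestycki. Large deviations for branching processes in random environment. {\em Markov Process. Related Fields}, 15:493--524, 2009.

\bibitem{BK} C.~B\"oinghoff and G.~Kersting. Upper large deviations of branching processes in a random environment---offspring distributions with geometrically bounded tails. {\em Stochastic Process. Appl.}, 120:2064--2077, 2010.

\bibitem{BFR} B.~Bollob\'as, J.~A. Fill, and O.~Riordan. A local limit theorem for Quicksort key comparisons via multi-round smoothing. Preprint, 2017.

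\bibitem{BCDZ} D.~Buraczewski, J.~F. Collamore, E.~Damek, and J.~Zienkiewicz. Large deviation estimates for exceedance times of perpetuity sequences and their dual processes. {\em Ann. Probab.}, 44:3688--3739, 2016.

\bibitem{BDZ} D.~Buraczewski, E.~Damek, and J.~Zienkiewicz. Pointwise estimates for first passage times of perpetuity sequences. {\em Stochastic Process. Appl.}, 128:2923--2951, 2018.

\bibitem{BD2} D.~Buraczewski and P.~Dyszewski. Precise large deviations for random walk in random environment. {\em Electron. J. Probab.}, 23, no.~114, 2018.

\bibitem{BD} D.~Buraczewski and P.~Dyszewski. Precise large deviation estimates for branching process in random environment. {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 58, 2022. arXiv:1706.03874.

\bibitem{DPZ} A.~Dembo, Y.~Peres, and O.~Zeitouni. Tail estimates for one-dimensional random walk in random environment. {\em Comm. Math. Phys.}, 181:667--683, 1996.

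\bibitem{De} K.~Yu. Denisov. Asymptotical local probabilities of lower deviations for branching process in random environment with geometric distributions of descendants. {\em Diskret. Mat.}, 32(3):24--37, 2020.

\bibitem{Go} C.~M. Goldie. Implicit renewal theory and tails of solutions of random equations. {\em Ann. Appl. Probab.}, 1:126--166, 1991.

\bibitem{Ja} A.~Jakubowski. Minimal conditions in $p$-stable limit theorems. {\em Stochastic Process. Appl.}, 44:291--327, 1993.

\bibitem{KKS} H.~Kesten, M.~V. Kozlov, and F.~Spitzer. A limit law for random walk in a random environment. {\em Compositio Math.}, 30:145--168, 1975.

\bibitem{K1} M.~V. Kozlov. On large deviations of branching processes in a random environment: a geometric distribution of the number of descendants. {\em Diskret. Mat.}, 18(2):29--47, 2006.

\bibitem{K2} M.~V. Kozlov. On large deviations of strictly subcritical branching processes in a random environment with a geometric distribution of descendants. {\em Teor. Veroyatn. Primen.}, 54:439--465, 2009.

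\bibitem{LPP} R.~Lyons, R.~Pemantle, and Y.~Peres. Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. {\em Ann. Probab.}, 23:1125--1138, 1995.

\bibitem{MR} L.~Mattner and B.~Roos. A shorter proof of Kanter's Bessel function concentration bound. {\em Probab. Theory Related Fields}, 139:191--205, 2007.

\bibitem{McD} D.~R. McDonald. On local limit theorem for integer-valued random variables. {\em Theory Probab. Appl.}, 24:613--619, 1980.

\bibitem{Pe} V.~V. Petrov. {\em Limit theorems of probability theory}. Oxford University Press, 1995.

\bibitem{Sh} A.~V. Shklyaev. Large deviations of branching process in a random environment. II. {\em Diskret. Mat.}, 32(1):135--156, 2020.

\bibitem{SW} W.~L. Smith and W.~E. Wilkinson. On branching processes in random environments. {\em Ann. Math. Statist.}, 40:814--827, 1969.

\bibitem{St} C.~Stone. A local limit theorem for nonlattice multi-dimensional distribution functions. {\em Ann. Math. Statist.}, 36:546--551, 1965.

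\bibitem{SZ} A.-S. Sznitman and M.~Zerner. A law of large numbers for random walks in random environment. {\em Ann. Probab.}, 27:1851--1869, 1999.

\bibitem{XZ} Z.~Xia and M.~Zhang. Local limit theorem for branching processes in varying environments. arXiv:2611.01455, 2026.

\end{thebibliography}
\end{document}
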